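\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathbf{g}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Hcb}{H_{cb}}
\DeclareMathOperator{\RUC}{RUC}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Lip}{Lip}

\title{Invariant means, nuclear spaces and bounded cohomology of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
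Johnson's theorem says that a locally compact group is amenable if and only if
its continuous bounded cohomology vanishes for all dual coefficients. We show
that both implications fail for Polish groups. The additive group of a
metrisable locally convex space satisfies the vanishing condition precisely when
the space is nuclear, so Hilbert space does not. The homeomorphism group of the
Cantor set satisfies it without being amenable. We also prove that amenability
does imply vanishing under a small-scale form of property A, which holds for all
non-archimedean Polish groups.
\end{abstract}

\maketitle

\section{Introduction}

A topological group $G$ is amenable if there is a left-invariant mean on the
space $\RUC(G)$ of bounded right uniformly continuous functions. The class
contains all abelian groups, and also large groups such as the unitary group of
Hilbert space with the strong topology. For locally compact groups Johnson
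\cite{Johnson} characterised amenability by the vanishing of the continuous
bounded cohomology $\Hcb^n(G,E^*)$ for all $n\geq1$ and all continuous Banach
$G$-modules $E$; see also \cite{MonodBook}. His theorem has been extended to
actions on compact spaces by Brodzki, Niblo, Nowak and Wright \cite{BNNW} and by
Monod \cite{MonodNote}.

Both sides of Johnson's equivalence make sense without local compactness, so one
may ask whether the theorem remains true. Amenability has been studied
extensively in this generality, see \cite{AAST} and the references there, but we
know of no earlier answer to this question. The usual proof makes cochains
uniformly continuous by convolving against Haar measure before it applies the
mean, and this step is no longer available. Sadr \cite{Sadr} carried out the
averaging for compact amenable semigroups with trivial coefficients, where
uniform continuity is automatic.

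In this paper we answer the question in the negative, in both directions, and we
identify a condition under which the vanishing theorem survives. We say that a
metrisable group has \emph{property A at small scales} if its points can be
replaced by probability measures, supported arbitrarily close to them, in a way
that is uniformly continuous for the $\ell^1$ norm (Definition \ref{def:A}).
This is Yu's property A \cite{Yu} with the roles of large and small scales
exchanged. It holds for metrisable locally compact groups and for
non-archimedean Polish groups. We write $\UC(G)$ for the bounded functions which
are both left and right uniformly continuous.

\begin{thmA}
Let $G$ be a metrisable topological group.
\begin{enumerate}
\item If $G$ is amenable and has property A at small scales, then
$\Hcb^n(G,E^*)=0$ for all $n\geq1$ and every continuous Banach $G$-module $E$.
\item $\Hcb^1(G,E^*)=0$ for every continuous Banach $G$-module $E$ if and only
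if $\UC(G)$ has a left-invariant mean.
\end{enumerate}
\end{thmA}

If $G$ has a compatible bi-invariant metric then $\UC(G)=\RUC(G)$. For such
groups property A at small scales therefore restores Johnson's equivalence in
full.

We next consider the additive groups of locally convex spaces, all of which are
amenable. Here the hypothesis of Theorem A is also necessary, and it singles out
a familiar class.

\begin{thmB}
Let $X$ be a metrisable real locally convex space, regarded as a topological
group. Then the following are equivalent.
\begin{enumerate}
\item The space $X$ is nuclear.
\item The group $X$ has property A at small scales.
\item $\Hcb^n(X,E^*)=0$ for all $n\geq1$ and every continuous Banach $X$-module $E$.
\item $\Hcb^2(X,E^*)=0$ for every separable continuous Banach $X$-module $E$.
\end{enumerate}
\end{thmB}

The equivalence of (1) and (2) extends the theorem of Zahradn\'{\i}k \cite{Zah}
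that infinite-dimensional normed spaces lack $\ell^1$-uniformly continuous
partitions of unity.

Our last theorem gives a second source of vanishing, which does not involve a
mean. It applies to groups that we call \emph{compressible} (Definition
\ref{def:comp}). These include the unitary group of separable Hilbert space and
the homeomorphism group of the Cantor set.

\begin{thmC}
Let $G$ be a compressible metrisable group. Then $\Hcb^n(G,E^*)=0$ for all
$n\geq1$ and every continuous Banach $G$-module $E$.
\end{thmC}

\begin{cor}
Neither implication of Johnson's theorem holds for Polish groups.
\begin{enumerate}
\item The additive group of an infinite-dimensional Banach space $X$ is
amenable, but $\Hcb^2(X,E^*)\neq0$ for some separable continuous module $E$.
\item The homeomorphism group $G$ of the Cantor set is not amenable, but
$\Hcb^n(G,E^*)=0$ for all $n\geq1$ and every continuous module $E$.
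\end{enumerate}
\end{cor}

Cochains are norm continuous throughout, as in \cite{MonodBook}. The module in
part (1) has a non-trivial action, and we do not decide whether $\Hcb^n(G,\R)$
vanishes for every amenable Polish group.

Our vector-valued mean and our use of a Johnson cocycle follow \cite{Johnson} and
\cite{BNNW}. The obstruction behind Theorem B, that almost invariant measures in
high dimension need large supports, appears in other forms in \cite{Zah} and
\cite{Nowak}. Recognising nuclearity from volumes is an idea of Banaszczyk
\cite{Ban}. Compressibility is a topological relative of the displacement
arguments used for discrete groups by Matsumoto and Morita \cite{MM}.

\section{Continuous Banach modules}

All Banach spaces are real. We fix a metrisable group $G$ with a compatible
left-invariant metric $\rho$, and write $B(g,r)$ for its open balls.

\begin{defn}
A Banach $G$-module is a Banach space $M$ on which $G$ acts by linear
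isometries. A vector $v$ is continuous if $g\mapsto gv$ is norm continuous. The
continuous vectors form a closed submodule $M_c$, and $M$ is called continuous
if $M=M_c$.
\end{defn}

The dual of a module is a module, with
$\langle g\omega,gv\rangle=\langle\omega,v\rangle$. So is $\ell^\infty(G,M)$,
with $(g\psi)(x)=g\psi(g^{-1}x)$. In this notation $\RUC(G)=\ell^\infty(G)_c$,
and $\UC(G)$ consists of the functions in $\RUC(G)$ that are uniformly
continuous for $\rho$.

The groups $\Hcb^n(G,M)$ are the cohomology of the complex of bounded, norm
continuous, equivariant maps $c:G^{n+1}\to M$ with the homogeneous differential
$d$. Such a map takes its values in $M_c$. We extend $c$ linearly to
$\ell^1(G^{n+1})$, so that $dc(z)=c(\partial z)$ for the simplicial boundary
$\partial$.

\begin{lemma}\label{lem:iterate}
Let $n\geq1$. Suppose there is a constant $C$ such that for every continuous
bounded $n$-cocycle $c$ and every $\eps>0$ there is a continuous bounded cochain
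$b$ with $\norm{b}\leq C\norm{c}$ and $\norm{c-db}\leq\eps$. Then
$\Hcb^n(G,M)=0$.
\end{lemma}

\begin{proof}
Put $c_0=c$, and choose $b_k$ with $\norm{b_k}\leq C\norm{c_k}$ so that the
cocycle $c_{k+1}=c_k-db_k$ has norm at most $2^{-k}$. The series $\sum b_k$
converges uniformly to a primitive of $c$.
\end{proof}

Now let $E$ be a continuous module. For $\psi\in\ell^\infty(G,E^*)_c$ and
$v\in E$ put $f_{\psi,v}(x)=\langle\psi(x),v\rangle$. Since
$gf_{\psi,v}=f_{g\psi,gv}$, this function belongs to $\RUC(G)$. The same identity
gives the following.

\begin{lemma}\label{lem:mean}
If $m$ is an invariant mean on $\RUC(G)$, then
$\langle m_E(\psi),v\rangle=m(f_{\psi,v})$ defines an equivariant linear
contraction $m_E:\ell^\infty(G,E^*)_c\to E^*$. It sends a constant function to
its value.
\end{lemma}

\section{Subdivisions and labellings}

Both vanishing theorems are proved by perturbing the vertices of a simplex. A
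continuous cocycle need not be uniformly continuous, so a simplex may require a
much finer perturbation than its faces do. We reconcile these scales by a
subdivision in which the scale chosen for a face is used only on simplices whose
vertices all come from that face.

Write $[n]=\{0,\dots,n\}$. Let $L_n$ be the simplicial complex whose vertices are
the pairs $(i,T)$ with $i\in T\subseteq[n]$, and in which
$(i_0,T_0),\dots,(i_k,T_k)$ span a simplex when
\begin{equation}\label{eq:simplex}
i_0,\dots,i_k\in T_0\cap\dots\cap T_k .
\end{equation}
We use ordered real chains, allowing repeated vertices. The face maps
$[n-1]\to[n]$ induce simplicial maps $\iota_j:L_{n-1}\to L_n$, and
$\pr(i,T)=i$ is a simplicial map onto the full simplex on $[n]$.

\begin{lemma}\label{lem:subdivision}
There are $n$-chains $\phi_n$ in $L_n$ such that $\phi_0$ is the unique vertex of
$L_0$ and
\[
\partial\phi_n=\sum_{j=0}^n(-1)^j\iota_j\phi_{n-1},\qquad
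\pr\phi_n=(0,\dots,n).
\]
\end{lemma}

\begin{proof}
The map $s(i)=(i,[n])$ is a simplicial section of $\pr$. By \eqref{eq:simplex},
the union of any simplex with its image under $s\circ\pr$ is a simplex. Hence
$s\circ\pr$ is chain homotopic to the identity. Thus $\pr$ is a surjective chain
homotopy equivalence, and its kernel is acyclic.

Given $\phi_0,\dots,\phi_{n-1}$, the chain $z=\sum(-1)^j\iota_j\phi_{n-1}$ is a
cycle with $\pr z=\partial(0,\dots,n)$. So $z-\partial s(0,\dots,n)$ is a cycle
in the kernel of $\pr$, and equals $\partial k$ for some $k$ in that kernel. Put
$\phi_n=s(0,\dots,n)+k$.
\end{proof}

We fix these chains and let $a_n$ be the $\ell^1$ norm of $\phi_n$. For a tuple
$\g=(g_0,\dots,g_m)$ and $T\subseteq[m]$ we write $\g_T$ for the corresponding
subtuple.

\begin{defn}
A labelling assigns a probability measure in $\ell^1(G)$ to each entry of each
tuple in $G$ of length at most $n+1$. For $\g\in G^{m+1}$, $m\leq n$, let
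$\lambda_\g(i,T)$ be the measure assigned to the entry $g_i$ of $\g_T$. We define
$\Phi(\g)\in\ell^1(G^{m+1})$ by replacing each simplex $(v_0,\dots,v_m)$ of
$\phi_m$ with the product measure
$\lambda_\g(v_0)\otimes\dots\otimes\lambda_\g(v_m)$.
\end{defn}

The two identities of Lemma \ref{lem:subdivision} translate directly into the
following.

\begin{lemma}\label{lem:label}
The linear extension of $\Phi$ commutes with $\partial$, and
$\norm{\Phi(\g)}\leq a_m$ for $\g\in G^{m+1}$. Let $c,c':G^{n+1}\to M$ be bounded
maps and let $\g\in G^{n+1}$. Suppose that
\[
\norm{c\bigl(\lambda_\g(i_0,T_0)\otimes\dots\otimes\lambda_\g(i_n,T_n)\bigr)
-c'(g_{i_0},\dots,g_{i_n})}\leq\eps
\]
for every ordered $n$-simplex of $L_n$. Then
$\norm{c(\Phi\g)-c'(\g)}\leq a_n\eps$.
\end{lemma}

\section{Amenable groups and invariant means}

\begin{defn}\label{def:A}
The group $G$ has property A at small scales if for every $r>0$ there is a
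uniformly continuous map $\xi:(G,\rho)\to\ell^1(G)$ such that each $\xi_g$ is a
probability measure supported in $B(g,r)$.
\end{defn}

This depends only on the left uniformity of $G$.

\begin{example}
Suppose that $G$ is non-archimedean, meaning that its open subgroups form a base
at the identity. Choose an open subgroup $V\subseteq B(1,r)$ and a representative
of each left coset. We may take for $\xi_g$ the point mass at the representative
of $gV$.

Suppose instead that $G$ is locally compact, with left Haar measure $|\cdot|$.
Choose a compact identity neighbourhood $V\subseteq B(1,r/2)$. Partition $G$ into
Borel sets $D_z\ni z$ of diameter less than $r/2$, so that each compact set meets
only countably many of them. We may take $\xi_g(z)=|gV\cap D_z|/|V|$.
\end{example}

We can now prove our first theorem.

\begin{thmA}
Let $G$ be a metrisable topological group.
\begin{enumerate}
\item If $G$ is amenable and has property A at small scales, then
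$\Hcb^n(G,E^*)=0$ for all $n\geq1$ and every continuous Banach $G$-module $E$.
\item $\Hcb^1(G,E^*)=0$ for every continuous Banach $G$-module $E$ if and only
if $\UC(G)$ has a left-invariant mean.
\end{enumerate}
\end{thmA}

\begin{proof}
We begin with (1). For $r=2^{-k}$, $k\geq0$, let $\xi^r$ be a map as in
Definition \ref{def:A} with supports in balls of radius $r/2$, and interpolate
linearly between consecutive values of $r$. Then $\xi^r_g$ is supported in
$B(g,r)$ for every $r\in(0,1]$, and $(r,g)\mapsto\xi^r_g$ is uniformly continuous
on $[r_0,1]\times G$ for each $r_0>0$.

Let $c$ be a continuous bounded $n$-cocycle with values in $E^*$, and let
$\eps>0$. For a tuple $\g$, let $r(\g)$ be the supremum of those $r\leq1$ for
which $c$ has oscillation at most $\eps$ on every set
\[
B(g_{i_0},r)\times\dots\times B(g_{i_n},r),
\]
where the $g_{i_k}$ are entries of $\g$, possibly repeated. The function $r$ is
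positive, invariant under left translation, and $1$-Lipschitz for the maximum
metric. It can only increase on passing to a subtuple.

Consider the labelling $\lambda_\g(i,T)=\xi^{r(\g_T)}_{g_i}$. Given an
$n$-simplex of $L_n$, put $T=T_0\cap\dots\cap T_n$. Then $T$ contains every
$i_k$, and $r(\g_{T_k})\leq r(\g_T)$. The associated product measure is therefore
supported in $\prod_kB(g_{i_k},r(\g_T))$, and Lemma \ref{lem:label} gives
\begin{equation}\label{eq:close}
\norm{c(\Phi\g)-c(\g)}\leq a_n\eps\qquad(\g\in G^{n+1}).
\end{equation}
Since $r$ and $\rho$ are left invariant, the uniform continuity of $\xi$ shows
that for each fixed $\g$
\begin{equation}\label{eq:equi}
\sup_{y\in G}\norm{\Phi(y\g')-\Phi(y\g)}\to0\quad\text{as }\g'\to\g .
\end{equation}

For $\g\in G^n$ put $\beta(\g)=c(\delta_1\otimes\Phi\g)$. As
$\partial(\delta_1\otimes z)=z-\delta_1\otimes\partial z$ and $c$ is a cocycle,
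we have $d\beta=c\circ\Phi$. Now define $\widehat\beta:G^n\to\ell^\infty(G,E^*)$
by
\[
\widehat\beta(\g)(x)=x\,\beta(x^{-1}\g).
\]
This map is equivariant and bounded by $a_{n-1}\norm{c}$. It is norm continuous
by \eqref{eq:equi}, so its values are continuous vectors. By \eqref{eq:close} and
the equivariance of $c$, the function $d\widehat\beta(\g)$ is uniformly within
$a_n\eps$ of the constant $c(\g)$.

Lemma \ref{lem:mean} now shows that $b=m_E\circ\widehat\beta$ is a continuous
cochain with $\norm{b}\leq a_{n-1}\norm{c}$ and $\norm{c-db}\leq a_n\eps$. Part
(1) follows from Lemma \ref{lem:iterate}.

We turn to (2). Let $m$ be an invariant mean on $\UC(G)$ and let $c$ be a
continuous bounded $1$-cocycle. Put $\psi_g(x)=c(x,g)$. Then $g\mapsto\psi_g$ is
equivariant and $\psi_h-\psi_g$ is the constant $c(g,h)$, so $\psi_g$ is a
continuous vector. Moreover
$\norm{\psi_g(x)-\psi_g(y)}=\norm{c(1,x^{-1}y)}$ and $c(1,1)=0$. Hence
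$f_{\psi_g,v}\in\UC(G)$ for every $v\in E$. The formula
$\langle b(g),v\rangle=m(f_{\psi_g,v})$ defines an equivariant map with
$b(h)-b(g)=c(g,h)$, and this is a continuous primitive of $c$.

Conversely, suppose that $\UC(G)$ has no invariant mean. We claim that there are
finitely many non-negative functions $h_g\in\UC(G)$, indexed by elements of $G$,
with
\[
\sum_gh_g=1,\qquad\sup\sum_g g\,h_g<\tfrac14 .
\]
If not, the convex set of all such sums $\sum g\,h_g$ with $\sum h_g=1$ is
disjoint from the open convex set $\{f:\sup f<1/4\}$. By the Hahn--Banach theorem
there is then a mean $\mu$ on $\UC(G)$ with $\sum\mu(g\,h_g)\geq1/4$ for every
partition of unity $(h_g)$. By the Riesz--Kantorovich formula, the infimum of any
finite set of translates of $\mu$ takes a value at least $1/4$ at the function
$1$. The same is then true of the infimum of all translates, which is positive
and invariant. This contradiction proves the claim.

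Let $F_0$ be the algebra of $\rho$-Lipschitz functions in $\RUC(G)$. It is
uniformly dense in $\UC(G)$. Indeed, the Lipschitz approximations
$f\mapsto\inf_y(f(y)+k\rho(\cdot,y))$ commute with left translations and do not
increase uniform distances, so they preserve $\RUC(G)$. After approximating the
$h_g$ and dividing by their sum, we may assume that $h_g\in F_0$, $h_g\geq0$,
$\sum h_g=1$ and $\sum g\,h_g\leq1/2$.

Write $[f]=\sup_{x\neq y}|f(x)-f(y)|/\rho(x,y)^{1/2}$, and put $L=\sum[h_g]$.
Choose $\theta>0$ with $\theta L\leq1/4$, and let $F$ be the completion of $F_0$
in the norm $\norm{f}_\infty+\theta[f]$. The inequality
$[f]^2\leq2\norm{f}_\infty\Lip(f)$, applied to $gf-f$, shows that $F$ is a
continuous module. The operator $Sf=\sum g(h_gf)$ satisfies
\[
\norm{Sf}_\infty\leq\tfrac12\norm{f}_\infty,\qquad
[Sf]\leq\tfrac12[f]+L\norm{f}_\infty,
\]
so it has norm at most $3/4$ on $F$. Every invariant functional $\omega\in F^*$
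satisfies $\omega\circ S=\omega$, and is therefore zero.

The Johnson cocycle $J(g_0,g_1)=\delta_{g_1}-\delta_{g_0}$ takes values in
$(F/\R1)^*$. It is bounded, and it is norm continuous because
$\norm{\delta_x-\delta_y}\leq\theta^{-1}\rho(x,y)^{1/2}$. If $J=db$, then
$\delta_1-b(1)$ is an invariant functional on $F$ with value $1$ at the constant
function $1$. This is impossible, so $\Hcb^1(G,(F/\R1)^*)\neq0$.
\end{proof}

\section{Nuclear spaces and bounded cohomology}

In this section $X$ is a metrisable real locally convex space. Seminorms are
assumed continuous, and $B_p=\{x:p(x)\leq1\}$. The Kolmogorov widths of a pair of
seminorms are
\[
\wid_k(q,p)=\inf\{t>0:B_q\subseteq tB_p+L\text{ for a subspace $L$ with }\dim L\leq k\}.
\]
We use two standard descriptions of nuclearity, both of which can be found in
\cite{Pietsch}. First, the topology of a nuclear space is defined by Hilbertian
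seminorms, and each such seminorm $p$ is dominated by another one $q$ for which
the canonical map between the Hilbert completions is Hilbert--Schmidt. Second, by
Mityagin's criterion \cite[\S9.4]{Pietsch}, $X$ is nuclear if for every $p$ and
every $s>0$ there is a $q$ with $\wid_k(q,p)\leq(k+1)^{-s}$ for all $k\geq0$.

We will reach the second description through volumes.

\begin{lemma}\label{lem:widths}
Suppose that for every seminorm $p$ there is a seminorm $q\geq p$ such that
\begin{equation}\label{eq:volume}
\vol(B_q\cap W)\leq N^{-N/2}\vol(B_p\cap W)
\end{equation}
for all $N\geq1$ and every $N$-dimensional subspace $W$ on which $p$ is a norm.
Then $X$ is nuclear.
\end{lemma}

\begin{proof}
Applying the hypothesis $m$ times gives a seminorm $q$ satisfying
\eqref{eq:volume} with the factor $N^{-mN/2}$. Let $0<t<\wid_{N-1}(q,p)$. We can
choose $w_1,\dots,w_N\in B_q$ successively so that $p(w_i-w)>t$ for every $w$ in
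the span of $w_1,\dots,w_{i-1}$. Then $p$ is a norm on the span $W$ of all the
$w_i$, and we compute volumes in the basis $(w_i)$.

The set $B_q\cap W$ contains the vectors $\pm w_i$, so its volume is at least
$2^N/N!$. On $B_p\cap W$ the last coordinate is bounded by $1/t$. Among parallel
hyperplane sections of a symmetric convex body the central one is largest, so
induction gives $\vol(B_p\cap W)\leq(2/t)^N$. Thus $t^N\leq N!\,N^{-mN/2}$, and
$\wid_{N-1}(q,p)\leq N^{1-m/2}$. Since $m$ is arbitrary, Mityagin's criterion
applies.
\end{proof}

The factor $N^{-N/2}$ comes from the next estimate. We use Riesz's rearrangement
inequality \cite[Theorem 3.7]{LL} in the following form: for $S,K\subseteq\R^N$
of finite measure, the measure of $\{(x,w)\in S\times K:x+w\in S\}$ does not
decrease when $S$ and $K$ are replaced by centred Euclidean balls of the same
volumes.

\begin{lemma}\label{lem:riesz}
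Let $Y$ be a finite-dimensional normed space with unit ball $B_Y$, let $W$ be an
$N$-dimensional subspace, and let $K\subseteq W$ be a convex body. Suppose that
$f\in L^1(Y)$ is non-negative, non-zero and supported in $RB_Y$, and that
$\norm{f-f(\cdot-w)}_1\leq\frac15\norm{f}_1$ for all $w\in K$. Then
\[
\vol(K)\leq\bigl(6R/\sqrt N\bigr)^N\vol(B_Y\cap W).
\]
\end{lemma}

\begin{proof}
Average the hypothesis over $w\in K$, and decompose both sides over the cosets of
$W$ and the superlevel sets of $f$. We obtain a set $S\subseteq W$ of positive
measure, a translate of one slice of one superlevel set, such that the average of
$\vol(S\,\triangle\,(S+w))$ over $K$ is at most $\frac15\vol(S)$. Hence, for
independent uniform points $x\in S$ and $w\in K$, we have $x+w\in S$ with
probability at least $9/10$.

By Riesz's inequality the same is true when $S$ and $K$ are replaced by centred
Euclidean balls of the same volumes, say of radii $s$ and $t$. For these balls
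the three conditions
\[
|x|^2>4^{-1/N}s^2,\qquad|w|>t/2,\qquad\langle x,w\rangle\geq0
\]
hold simultaneously with probability at least $1/8$. As $1/8>1/10$, they hold for
some pair with $|x+w|\leq s$. It follows that
\[
t^2\leq4s^2(1-4^{-1/N})\leq9s^2/N,
\]
so $\vol(K)\leq(3/\sqrt N)^N\vol(S)$. Finally, $S$ is contained in a translate of
$2R(B_Y\cap W)$.
\end{proof}

\begin{thmB}
Let $X$ be a metrisable real locally convex space, regarded as a topological
group. Then the following are equivalent.
\begin{enumerate}
\item The space $X$ is nuclear.
\item The group $X$ has property A at small scales.
\item $\Hcb^n(X,E^*)=0$ for all $n\geq1$ and every continuous Banach $X$-module $E$.
\item $\Hcb^2(X,E^*)=0$ for every separable continuous Banach $X$-module $E$.
\end{enumerate}
\end{thmB}

\begin{proof}
We first show that (1) implies (2). Given $r>0$, choose a Hilbertian seminorm $p$
with $2B_p\subseteq B(0,r)$. Choose a Hilbertian $q\geq p$ for which the
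canonical map $H_q\to H_p$ between the completions has Hilbert--Schmidt norm at
most $1/2$. This map is compact with dense range, so $H_p$ is separable.

Write the map as $h\mapsto\sum s_i\langle h,e_i\rangle e_i'$ with orthonormal
systems $(e_i)$ and $(e_i')$. Let $\gamma$ be the law of $\sum s_iZ_ie_i'$ in
$H_p$, where the $Z_i$ are independent standard Gaussian variables. Translation
by $x\in X$ shifts the sequence $(Z_i)$ by a vector of $\ell^2$ norm at most
$q(x)$. It therefore moves $\gamma$ by at most $q(x)$ in total variation norm.

Since $\int\norm{z}\,d\gamma\leq1/2$, the measure $(1-\norm{z})_+\gamma$ has mass
at least $1/2$. Normalise it to a probability measure $\nu$, and let $\nu_x$ be
its translate by $x$. Then $\norm{\nu_x-\nu_y}\leq4q(x-y)$. Partition $H_p$ into
countably many Borel sets $D_i$, each contained in the open unit ball about the
image of some $z_i\in X$. The map $\xi_x=\sum_i\nu_x(D_i)\delta_{z_i}$ is
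uniformly continuous, and $\xi_x$ is supported in $x+2B_p$. This proves (2).

Abelian groups are amenable, so (2) implies (3) by Theorem A. Clearly (3) implies
(4).

It remains to show that (4) fails if $X$ is not nuclear. By Lemma
\ref{lem:widths} there is then a seminorm $p$ for which no $q\geq p$ satisfies
\eqref{eq:volume}. Choose seminorms $p\leq q_1\leq q_2\leq\cdots$ whose unit
balls form a base at $0$. Since \eqref{eq:volume} fails for $j^3q_j$, there is a
subspace $W_j$ of finite dimension $N_j$, on which $p$ is a norm, with
\begin{equation}\label{eq:bad}
\vol(B_{q_j}\cap W_j)>\bigl(j^3/\sqrt{N_j}\bigr)^{N_j}\vol(B_p\cap W_j).
\end{equation}
By the Hahn--Banach theorem there is a linear map $\pi_j$ from $X$ to a
finite-dimensional normed space $Y_j$ such that $\norm{\pi_jx}\leq p(x)$ on $X$
and $\norm{\pi_jw}\geq p(w)/2$ on $W_j$. We let $X$ act on functions and measures
on $Y_j$ by translation through $\pi_j$.

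To define the module, consider for $a\in Y_j$ the function
$\tau_{j,a}(z)=(1-\norm{z-a}/j^2)_+$. Let $E_j$ be the space $C_0(Y_j)$, renormed
so that its unit ball is the closed absolutely convex hull of the usual unit ball
and the functions $j\tau_{j,a}$. This norm is equivalent to the usual one and is
translation invariant. The dual $E_j^*$ is the space of finite measures on $Y_j$,
with norm
\[
\norm{\mu}=\max\Bigl\{\norm{\mu}_{TV},\ j\sup_a|\mu(\tau_{j,a})|\Bigr\}.
\]
The $\ell^1$-sum $E$ of the $E_j$ is a separable continuous module, and $E^*$ is
the $\ell^\infty$-sum of the $E_j^*$.

To define the cocycle, let $\eta_j$ be an absolutely continuous probability
measure on the unit ball of $Y_j$. Fix a continuous function
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and
put
\[
b_j(x,y)=\chi\bigl(p(x-y)/j\bigr)\,(y\eta_j-x\eta_j).
\]
This is an equivariant map $X^2\to E_j^*$. It is norm continuous, since
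translation is continuous on $L^1(Y_j)$. The functions $\tau_{j,a}$ are
$j^{-2}$-Lipschitz, so $\norm{b_j}\leq2$. Thus $b=(b_j)$ is a bounded equivariant
map into $E^*$, although it need not be continuous.

Its coboundary $c=db$ is continuous. Indeed, $db_j$ vanishes on every triple of
$p$-diameter at most $j$, so near any point of $X^3$ only finitely many
components of $c$ are non-zero. We claim that $c$ represents a non-zero class in
$\Hcb^2(X,E^*)$.

Suppose that $c=db'$ with $b'$ continuous and bounded. Then $b-b'$ is a bounded
$1$-cocycle of the discrete abelian group $X$ with values in a dual module. By
Johnson's theorem for discrete groups there is a $v=(v_j)\in E^*$ with
$(b-b')(x,y)=yv-xv$. Putting $\zeta_j=\eta_j-v_j$, we obtain
\[
b_j'(0,x)=x\zeta_j-\zeta_j\qquad(x\in B_p,\ j\geq1).
\]
In particular $b'(0,0)=0$. By continuity there is a neighbourhood
$U\subseteq B_p$ of $0$ such that $\norm{x\zeta_j-\zeta_j}_{TV}\leq1/20$ for all
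$x\in U$ and all $j$.

We also have $\norm{\zeta_j}_{TV}\leq1+\norm{v}$ and
\[
\zeta_j(\tau_{j,0})\geq1-j^{-2}-\norm{v}/j .
\]
So for large $j$ the positive measure $\nu_j=\tau_{j,0}\,|\zeta_j|$ has mass at
least $1/2$ and satisfies, for $x\in U$,
\[
\norm{x\nu_j-\nu_j}_{TV}\leq\frac1{20}+\frac{1+\norm{v}}{j^2}
\leq\frac1{10}\leq\frac15\norm{\nu_j}_{TV}.
\]
For large $j$ we also have $B_{q_j}\subseteq U$. We may therefore apply Lemma
\ref{lem:riesz} to the density of $\nu_j*\eta_j$, with $R=2j^2$, $W=\pi_jW_j$ and
$K=\pi_j(B_{q_j}\cap W_j)$. As $\norm{\pi_jw}\geq p(w)/2$ on $W_j$, this gives
\[
\vol(B_{q_j}\cap W_j)\leq\bigl(24j^2/\sqrt{N_j}\bigr)^{N_j}\vol(B_p\cap W_j).
\]
For $j\geq24$ this contradicts \eqref{eq:bad}, and the claim is proved.
\end{proof}

An infinite-dimensional Banach space is never nuclear, so part (1) of the
Corollary follows.

\section{Compressible groups and bounded cohomology}

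A sequence $(x_k)$ in $G$ is left Cauchy if $x_k^{-1}x_l\to1$ as
$k,l\to\infty$.

\begin{defn}\label{def:comp}
The group $G$ is compressible if there are a continuous homomorphism
$\alpha:G\to G$ and left Cauchy sequences $(x_k)$ and $(y_k)$ such that, for
every $g\in G$,
\[
x_k^{-1}\alpha(g)x_k\to g,\qquad y_k^{-1}\alpha(g)y_k\to1 .
\]
\end{defn}

\begin{example}\label{ex:cantor}
Let $G$ be the homeomorphism group of $\{0,1\}^{\N}$, with the topology of
uniform convergence. Let $\alpha(g)$ apply $g$ to the sequence of even
coordinates and leave the odd coordinates alone. Let $x_k$ and $y_k$ be
permutations of the coordinates which move coordinate $i$ to positions $2i$ and
$2i-1$ respectively, for each $i\leq k$.

Both $x_k^{-1}x_l$ and $y_k^{-1}y_l$ preserve the first $\min(k,l)$ coordinates,
and $y_k^{-1}\alpha(g)y_k$ preserves the first $k$. The first $k$ coordinates of
$x_k^{-1}\alpha(g)x_k(z)$ are those of $g(z')$, where $z'$ agrees with $z$ in the
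first $k$ places. By uniform continuity $x_k^{-1}\alpha(g)x_k\to g$, so $G$ is
compressible.

This group is not amenable, since it preserves no probability measure on the
Cantor set. Indeed, it can carry the cylinder $[0]$ onto each of $[1]$, $[00]$
and $[01]$.

The same permutations, applied to an orthonormal basis, show that the unitary
group of $\ell^2$ with the strong topology is compressible.
\end{example}

We treat the two sequences together. Let $(x_k)$ be left Cauchy with
$x_k^{-1}\alpha(g)x_k\to\gamma(g)$ for all $g$, where $\gamma$ is either the
identity or the trivial homomorphism. We first note that
\begin{equation}\label{eq:joint}
x_{k_l}^{-1}\alpha(g_l)x_{k_l}\to\gamma(g)\quad
\text{whenever }g_l\to g\text{ and }k_l\to\infty .
\end{equation}
It suffices to check this for $g=1$. In that case, write
\[
x_k^{-1}\alpha(u)x_k=(x_k^{-1}x_m)\,(x_m^{-1}\alpha(u)x_m)\,(x_m^{-1}x_k).
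\]
For a fixed large $m$ the outer factors are small for all $k\geq m$, and the
middle factor tends to $1$ with $u$.

If $w$ is a continuous vector in a module $M$, then $(x_kw)$ is a Cauchy
sequence. Its limit defines a linear isometry $x_\infty:M_c\to M_c$, and
\begin{equation}\label{eq:intertwine}
\alpha(g)\,x_\infty=x_\infty\,\gamma(g).
\end{equation}

We call a map $\Psi$ from a power of $G$ to $\ell^1(G^{m+1})$ \emph{tame} if it
is locally a finite sum $\sum t_l(\g)\delta_{f_l(\g)}$ with $t_l$ and $f_l$
continuous. The composite of a tame map with a continuous cochain is continuous.
We call $\Psi$ \emph{$\alpha$-equivariant} if $\Psi(h\g)=\alpha(h)\Psi(\g)$.

\begin{lemma}\label{lem:push}
Let $c$ be a continuous bounded $n$-cochain with values in $M$, and let
$\eps>0$. There is a labelling for which $\Phi$ is tame and $\alpha$-equivariant,
and
\[
\norm{c(\Phi\g)-x_\infty c(\gamma\g)}\leq a_n\eps\qquad(\g\in G^{n+1}).
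\]
\end{lemma}

\begin{proof}
For a tuple $\g$, let $N(\g)$ be the least positive integer such that
\[
\norm{c\bigl(\alpha(g_{i_0})x_{k_0},\dots,\alpha(g_{i_n})x_{k_n}\bigr)
-x_\infty c\bigl(\gamma(g_{i_0}),\dots,\gamma(g_{i_n})\bigr)}\leq\eps
\]
for all entries $g_{i_j}$ of $\g$ and all $k_0,\dots,k_n\geq N(\g)$.

We claim that $N$ is finite and locally bounded. Fix the indices $i_j$, let
$\g'\to\g$, and let all the $k_j$ tend to infinity. The first term above,
evaluated at $\g'$, equals $x_{k_0}c(h_0,\dots,h_n)$, where
\[
h_j=\bigl(x_{k_0}^{-1}\alpha(g'_{i_j})x_{k_0}\bigr)\bigl(x_{k_0}^{-1}x_{k_j}\bigr)
\to\gamma(g_{i_j})
\]
by \eqref{eq:joint}. Both terms therefore converge to
$x_\infty c(\gamma(g_{i_0}),\dots,\gamma(g_{i_n}))$, which proves the claim.

By \eqref{eq:intertwine} the function $N$ is invariant under left translation,
and it can only decrease on passing to a subtuple. For $m\leq n$ the quotient
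$G\backslash G^{m+1}\cong G^m$ is metrisable. A partition of unity on it gives a
continuous invariant function $\kappa\geq N$ on $G^{m+1}$.

For $t\geq1$ let $\mu_t=\sum_k(1-|t-k|)_+\delta_{x_k}$, and use the labelling
\[
\lambda_\g(i,T)=\alpha(g_i)\,\mu_{\kappa(\g_T)} .
\]
The resulting map $\Phi$ is tame and $\alpha$-equivariant. Given an $n$-simplex
of $L_n$, put $T=T_0\cap\dots\cap T_n$. Every $x_k$ occurring in its labels has
$k\geq N(\g_{T_j})\geq N(\g_T)$ for the relevant $j$, and $T$ contains all the
$i_j$. The estimate now follows from Lemma \ref{lem:label}.
\end{proof}

\begin{thmC}
Let $G$ be a compressible metrisable group. Then $\Hcb^n(G,E^*)=0$ for all
$n\geq1$ and every continuous Banach $G$-module $E$.
\end{thmC}

\begin{proof}
Let $c$ be a continuous bounded $n$-cocycle with values in $E^*$, and let
$\eps>0$. Applying Lemma \ref{lem:push} to the sequences $(x_k)$ and $(y_k)$
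gives maps $\Phi$ and $\Phi'$ with
\[
\norm{c\circ\Phi-x_\infty c}\leq a_n\eps,\qquad
\norm{c\circ\Phi'-w}\leq a_n\eps .
\]
Here $w=y_\infty c(1,\dots,1)$, which is fixed by $\alpha(G)$.

We compare $\Phi$ with $\Phi'$ by a cone construction. Starting from $H=0$ in
degree $-1$, define
\[
H(\g)=\delta_{\alpha(g_0)}\otimes\bigl(\Phi\g-\Phi'\g-H\partial\g\bigr)
\qquad(\g\in G^{m+1},\ 0\leq m\leq n).
\]
By induction the expression in brackets is a cycle, of total mass zero when
$m=0$, and $\partial H+H\partial=\Phi-\Phi'$. The map $H$ is tame and
$\alpha$-equivariant. In degree $m$ it is bounded by a constant $a_m'$ depending
only on $m$.

Hence $u=c\circ H:G^n\to E^*$ is continuous, satisfies $u(h\g)=\alpha(h)u(\g)$,
and is bounded by $a'_{n-1}\norm{c}$. Since $c$ is a cocycle we have
$du=c\circ\Phi-c\circ\Phi'$, and so
\[
\norm{du-x_\infty c+w}\leq2a_n\eps .
\]

Because $E$ is continuous, $x_\infty$ is also defined on all of $E$. Let
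$P:E^*\to E^*$ be the adjoint of this isometry. By \eqref{eq:intertwine} we have
$P\alpha(g)=gP$. For $\omega\in(E^*)_c$ and $v\in E$,
\[
\langle Px_\infty\omega,v\rangle=\lim_k\langle x_k\omega,x_kv\rangle
=\langle\omega,v\rangle .
\]
Thus $Pu$ is a continuous equivariant cochain, the vector $Pw$ is fixed by $G$,
and
\[
\norm{d(Pu)-c+Pw}\leq2a_n\eps .
\]

If $n$ is odd, the cocycle identity gives $c(1,\dots,1)=0$, so $w=0$. If $n$ is
even, the constant $n$-cochain $Pw$ is the coboundary of the constant
$(n-1)$-cochain $Pw$. In either case $b=Pu+Pw$ satisfies
\[
\norm{b}\leq(a'_{n-1}+1)\norm{c},\qquad\norm{c-db}\leq2a_n\eps,
\]
and Lemma \ref{lem:iterate} completes the proof.
\end{proof}

Part (2) of the Corollary follows from Theorem C and Example \ref{ex:cantor}.

\end{document}
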